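\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\def\cT{\mathcal T}\def\cQ{\mathcal Q}\def\cM{\mathcal M}
\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cL{\mathcal L}

\title[Random generation in arbitrary genus]{Exact random generation of triangulations and maps of arbitrary genus in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a uniform triangulation with $2n$ faces and genus $g$ can be generated exactly in time polynomial in $n$, uniformly in $g$. The same holds for bipartite quadrangulations, and for maps with prescribed numbers of vertices, edges and faces. To our knowledge, no polynomial algorithm was known when $g$ is proportional to $n$.

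We start from a labelled plane tree and create the genus by surgeries on triples of vertices with equal labels. This requires a strong bias on the tree, which we sample exactly, one label at a time. The same decomposition gives a positive formula for the number of quadrangulations with given genus and distance profile. Finally, we extend the generation result to bipartite maps with prescribed bounded face degrees.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and overview of the results}
This paper deals with the random generation of maps on orientable surfaces. For $n\ge1$ and $g\ge0$, we consider three sets of rooted maps of genus $g$:
\begin{itemize}
\item $\cT_n^g$, the triangulations with $2n$ faces;
\item $\cQ_n^g$, the bipartite quadrangulations with $n$ faces;
\item $\cM_n^g$, all maps with $n$ edges.
\end{itemize}
We want to draw a uniform element of these sets in time polynomial in $n$, with a bound that does not depend on $g$.
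\medskip

Several special cases are well understood. Planar maps are generated in linear time through bijections with trees \cite{Sch99}. For fixed $g$, the bijections of \cite{CMS09,Cha09} reduce the problem to finitely many schemes, but the number of schemes grows superexponentially with $g$. Maps with a single face can be generated in any genus \cite{CFF13}. If the genus is left free, one can glue polygons at random, and the resulting genus is close to its maximum.

None of this covers the \emph{high genus regime}, where $g/n\to\theta\in(0,1/2)$. This regime has received much attention. For triangulations, the local limit was found in \cite{BL21}, the order of the diameter in \cite{BCL23}, and the typical distance in \cite{Lio26}. The three sets above can be \emph{counted} in polynomial time, by the recurrences of Goulden--Jackson \cite{GJ08} and Carrell--Chapuy \cite{CC15}. However, these recurrences come from the KP hierarchy, and the bijective proofs we know of concern special cases, such as one-face maps \cite{CFF13} and planar maps \cite{Lou19}. They therefore give no sampler. The only exact method known to us in this regime is the recursive method \cite{FZV94} applied to Tutte's equations. Its states are multisets of boundary lengths, and there are $e^{\Theta(\sqrt n)}$ of them.
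\medskip

Our starting point is the algorithm of F\'eray, Louf and Th\'evenin \cite{FLT21} for factorizations of a long cycle in fixed genus. They draw a planar object, coded by a tree, and raise its genus $g$ times by a surgery at three random points. The surgery is an adaptation of Chapuy's trisection bijection for unicellular maps \cite{Cha10,Cha11}.

We apply this strategy to the labelled trees that code maps. Here the three points must carry the same label, so a tree has to be weighted by the number of surgeries it admits. For fixed genus, this bias was identified by Chapuy \cite{Cha10}. For large genus, it favours trees that are very far from typical. Our main observation is that it can nevertheless be sampled exactly. The bias is a product over the labels, and the parts of the tree above and below a given label interact through only two integers.
\medskip

\emph{Convention.} Maps are drawn on closed oriented surfaces, may have loops and multiple edges, and are rooted at a corner unless stated otherwise. An \emph{operation} is an arithmetic operation or a comparison on integers with $O(n\log n)$ bits, or a uniform draw from an interval of such integers. A polynomial number of operations thus takes polynomial expected time with fair random bits. Permutations are composed from right to left. A permutation is called \emph{odd-cycled} if all its cycles have odd length.

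\subsection{Random generation in arbitrary genus}
For quadrangulations, the algorithm has four steps.
\begin{enumerate}
\item Draw a few integer parameters for each label, from the lowest label to the highest, using a precomputed table.
\item Draw a labelled plane tree with these parameters, together with an odd-cycled permutation of its vertices that preserves the labels.
\item Merge the vertices of each cycle by surgeries. This gives a labelled unicellular map of genus $g$.
\item Apply the Marcus--Schaeffer bijection.
\end{enumerate}
Triangulations are treated in the same way, with a second kind of vertices.

\begin{theorem}\label{thm:main}
Given $n$, one can compute in $O(n^5)$ operations a table with the following property. For every $g$, an exactly uniform element of $\cT_n^g$, $\cQ_n^g$ or $\cM_n^g$ can be generated from the table in $O(n^2)$ operations, provided that the set is nonempty.

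The same holds for maps with $n$ edges and prescribed numbers of vertices and faces, with a table computed in $O(n^6)$ operations.
\end{theorem}

\begin{remark}
We do not claim that these exponents are optimal, and the table is too large for simulations at large $n$. We also do not treat simple triangulations or non-orientable surfaces.
\end{remark}

\subsection{Distance profiles}
Step (1) rests on an exact enumeration. Let $\gamma(M,v)$ be the number of odd-cycled permutations of $M$ elements with $v$ cycles.

\begin{theorem}\label{thm:profile}
Let $v_1,\dots,v_H$ be positive integers with sum $n+1-2g$. The number of elements of $\cQ_n^g$ with exactly $v_i$ vertices at distance $i$ from the root vertex, for $1\le i\le H$, is
\[
4^{-g}\sum\ \prod_{i=1}^H
\frac{(2M_i-p_i-q_i+p_{i+1}+q_{i-1}-1)!\ \gamma(M_i,v_i)}
{M_i!\,(M_i-p_i-q_i)!\,(p_i-1)!\,q_i!}.
\]
The sum runs over the integers $p_i\ge1$, $q_i\ge0$ and $M_i\ge p_i+q_i$, for $1\le i\le H$, such that $\sum_iM_i=n+1$, $p_1=1$ and $q_H=0$. We set $q_0=p_{H+1}=0$.
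\end{theorem}

For $g=0$, this belongs to a known family of product formulas for labelled trees with a prescribed profile. We refer to Bousquet-M\'elou and Chapuy \cite{BC12}, Bernardi and Morales \cite{BM14}, and Dan and Metz-Donnadieu \cite{DM26}. The new point is that the product structure survives in every genus.

\subsection{Prescribed face degrees}
Our last result concerns the bounded-degree case of the model studied in \cite{BL22}.

\begin{theorem}\label{thm:degrees}
Fix $D\ge1$. Given $g$ and $n_1,\dots,n_D$, put $n=\sum_k kn_k$. Consider the bipartite maps of genus $g$ having exactly $n_k$ faces of degree $2k$ for each $k\le D$, and no other face. If there is such a map, an exactly uniform one can be generated in $n^{O(D^2)}$ operations.
\end{theorem}

For faces of degree at least $6$, the coding involves a condition on the cyclic order around some vertices, which the surgery does not respect. A similar obstacle, the Hurwitz condition, appears in \cite{FLT21}. We keep the decomposition by labels, but replace step (3) by a count of Eulerian circuits. This use of the BEST theorem for unicellular maps goes back to Lass \cite{Las01} and Bernardi \cite{Ber12}.

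\subsection{Outline of the paper}
Section~\ref{sec:coding} recalls the coding of maps by labelled unicellular maps, and Section~\ref{sec:surgery} reduces the problem to trees. These trees are counted layer by layer in Section~\ref{sec:layers}, where Theorem~\ref{thm:profile} is proved. Sections~\ref{sec:algo} and~\ref{sec:degrees} contain the proofs of Theorems~\ref{thm:main} and~\ref{thm:degrees}.

\section{Maps and labelled unicellular maps}\label{sec:coding}

The bijections of this section are known. In each case, the map is recovered from its code by searching the contour for the successor of each corner or edge side, which takes $O(n^2)$ operations.

\subsection{Quadrangulations and general maps}
Tutte's bijection identifies $\cM_n^g$ with $\cQ_n^g$. The vertices of the map become the vertices at even distance from the root vertex, and its faces become those at odd distance. It is therefore enough to consider quadrangulations.

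A map is \emph{unicellular} if it has one face. A unicellular map is \emph{well-labelled} if its vertices carry positive integers, the root vertex has label $1$, and adjacent labels differ by at most $1$.

\begin{theorem}[Marcus--Schaeffer, see \cite{CMS09}]\label{thm:MS}
The set $\cQ_n^g$ is in bijection with the well-labelled unicellular maps of genus $g$ with $n$ edges. Vertices at distance $i\ge1$ from the root vertex correspond to vertices with label $i$.
\end{theorem}

\subsection{Triangulations}
A \emph{mobile} is a unicellular map with white and black vertices, in which vertices and edges have \emph{heights}, subject to the following rules.
\begin{itemize}
\item White vertices have integer heights, with minimum $1$.
\item Black vertices have degree $3$. Their heights and those of the edges lie in $\mathbb Z+\frac12$.
\item An edge has the same height as each black endpoint, and its height differs by $\frac12$ from that of each white endpoint.
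\end{itemize}
The \emph{size} of a mobile is the number of black vertices plus the sum of the degrees of the white vertices.

Consider a triangulation with at least two vertices and a marked vertex $o$. Label the vertices by their distance to $o$, and call an edge \emph{flat} if its ends have the same label. Each triangle has one or three flat sides. If it has three, put a black vertex inside it. If it has one, select the unique corner after which the label decreases clockwise.

Across each flat edge with label $\ell$, draw a new edge of height $\ell+\frac12$, and extend it on both sides to the black vertex or the selected corner. Then erase $o$ and the original edges. The remaining original vertices are white, and their heights are their labels.

\begin{theorem}[\cite{BDG04}; for positive genus, \cite{Cha09} and {\cite[Section 4]{Bet22}}]\label{thm:BDG}
This construction is a bijection from unrooted triangulations of genus $g$ with $F$ faces, at least two vertices and a marked vertex, to unrooted mobiles of genus $g$ and size $F$.
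\end{theorem}

In these references, each edge carries a flag $\ell$ instead of the height $\ell+\frac12$, and triangles with one flat side appear as extra vertices of degree $2$.

We call a mobile \emph{planted} if it has a single white vertex of height $1$, this vertex is a leaf, and its edge has height $\frac32$. We root it at this leaf. By connectivity, all its edges have height at least $\frac32$.

\begin{lemma}\label{lem:planted}
The set $\cT_n^g$ is in bijection with the planted mobiles of genus $g$ and size $2n+2$. Such a mobile has $n+1-2g$ white vertices besides its root.
\end{lemma}

\begin{proof}
View the root of the triangulation as an oriented edge, and open this edge into a digon. Inside the digon, draw a loop at the origin of the edge. Inside the loop, attach a new vertex $o$ of degree $1$. This inserts a disk made of two triangles.

Conversely, a vertex of degree $1$ is surrounded by a loop. The triangle outside this loop has two other sides, which are not glued to each other if there are more than two faces. The disk can then be removed. Hence $\cT_n^g$ is in bijection with the triangulations of genus $g$ with $2n+2$ faces and a marked vertex of degree $1$.

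The triangles incident to $o$ have labels $(0,1,1)$, $(0,0,1)$ or $(0,0,0)$. Inspecting these three cases shows that the degree of $o$ equals the total degree of the white vertices of height $1$, plus twice the number of edges of height $\frac12$. So $o$ has degree $1$ exactly when the mobile is planted.

Finally, a mobile of size $2n+2$ with $b$ black vertices has $n+1+b$ edges. By Euler's formula it has $n+2-2g$ white vertices.
\end{proof}

From now on, a \emph{code} is a well-labelled unicellular map or a planted mobile. The property we need is that the rules defining a code involve only its graph and its root vertex. They say nothing about the cyclic order around the vertices.

\section{Surgery on labelled trees}\label{sec:surgery}

\subsection{Creating the genus}
Choose three corners at distinct vertices of a unicellular map. There are two ways to merge the three vertices at these corners. One of them creates three faces. The other exchanges two arcs of the contour, keeps a single face and raises the genus by $1$. This is Chapuy's surgery, and the exchange of arcs is the piecewise rotation used in \cite{FLT21}. A unicellular map of genus $g$ has $2g$ \emph{trisections}, at which the surgery can be undone \cite{Cha11}.

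In large genus the same vertex may take part in many surgeries, so we need the exact iterated form due to Chapuy, F\'eray and Fusy. For a rooted plane tree $T$ and a permutation $\pi$ of its vertices, let $T/\pi$ be the vertex-rooted graph obtained by merging the vertices of each cycle of $\pi$.

\begin{theorem}[{\cite[Theorem 5 and Section 2.5]{CFF13}}]\label{thm:CFF}
There is a randomized procedure, running in time $O((g+1)E)$, with the following properties. Its input is a rooted plane tree $T$ with $E$ edges and an odd-cycled permutation $\pi$ of its vertices with $E+1-2g$ cycles. Its output is a unicellular map of genus $g$, together with an isomorphism from $T/\pi$ to the vertex-rooted graph of this map. For every unicellular map $U$ of genus $g$ with $E$ edges,
\[
\sum_{(T,\pi)}\mathbb P\big(\text{the output on $(T,\pi)$ is $U$}\big)=4^g .
\]
\end{theorem}

In \cite{CFF13}, the cycles also carry signs and the constant is $2^{E+1}$. Choosing the $E+1-2g$ signs uniformly gives the form above.

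A \emph{decorated tree} is a pair $(T,\pi)$ as in the theorem, together with labels (or colours and heights) on $T/\pi$ that obey the rules of a code. We apply the procedure to decorated trees by transporting these data along the isomorphism.

\begin{proposition}\label{prop:glue}
Every code of genus $g$ receives total probability $4^g$ from the decorated trees. In particular, the procedure turns a uniform decorated tree of given genus and size into a uniform code of the same genus and size.
\end{proposition}

\begin{proof}
Fix a code with underlying map $U$. Consider an input $(T,\pi)$ and a run of the procedure that outputs $U$. Exactly one labelling of $T/\pi$ is sent to the labelling of the code. It obeys the rules, since these depend only on the vertex-rooted graph. We conclude by summing over inputs and runs. The constant $4^g$ does not depend on the number of edges.
\end{proof}

For mobiles, the degrees along a black cycle of $\pi$ add up to $3$. Such a cycle is therefore a fixed point of degree $3$, or a $3$-cycle of leaves. Likewise, the root is a fixed point of degree $1$.

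\subsection{Pieces, rows and stacks}
We now cut decorated trees into layers. A \emph{piece} is one of the following objects.
\begin{itemize}
\item A \emph{white piece} is a rooted plane tree in which some non-root leaves are \emph{sockets}. The other nodes are its white vertices.
\item A \emph{black piece} is a plane binary tree, possibly reduced to one leaf. Each leaf is a socket or a black leaf.
\end{itemize}
Each socket is marked \emph{up} or \emph{down}.

A \emph{white row} is a list of white pieces with an odd-cycled permutation of their white vertices. A \emph{black row} is a list of black pieces with a permutation of their black leaves, all of whose cycles have length $3$.

We use two models.
\begin{itemize}
\item In model Q, all layers consist of white pieces. The size is the number of white vertices.
\item In model T, odd layers consist of black pieces, and even layers consist of white pieces with a single white vertex. A white piece with $k$ sockets has size $k+1$. Each internal black node and each $3$-cycle of black leaves has size $1$.
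\end{itemize}

A \emph{stack with base $i$} is a list of trees built from pieces in layers $j\ge i$, with their root pieces in layer $i$. Each up socket in layer $j$ holds a piece of layer $j+1$. Each down socket in layer $j$ holds a piece of layer $j-1$ if $j>i$, and is empty if $j=i$. Each layer also carries a permutation, as in a row. The stack has \emph{type} $(p,q)$ if it has $p$ trees and $q$ empty sockets.

\begin{lemma}\label{lem:stacks}
The decorated trees for $\cQ_n^g$ (resp.\ $\cT_n^g$) are in bijection with the stacks of model Q (resp.\ T) having base $1$, type $(1,0)$, size $n+1$ (resp.\ $2n+1$) and $n+1-2g$ white cycles.
\end{lemma}

\begin{proof}
In model Q, cut every edge whose ends have different labels, leaving a socket on the side of the parent. The components with label $i$ form layer $i$.

In model T, detach every edge from its white endpoints, again leaving sockets on the side of the parent, and discard the root vertex. The components are white vertices and black pieces of constant height. An edge between two white vertices becomes a black piece reduced to one socket. Put the components of height $\eta$ in layer $2\eta-2$.

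Both operations are undone by plugging the pieces back together. In both, $\pi$ preserves the layers. The sizes and numbers of cycles follow from Euler's formula and Lemma~\ref{lem:planted}.
\end{proof}

\section{Counting layer by layer}\label{sec:layers}

\subsection{Removing the base layer}
We use the cycle lemma \cite[Section 5.3]{Sta99}. Let $k_1,\dots,k_m\ge0$ have sum $m-p$, with $p\ge1$. Then exactly $p$ of the $m$ cyclic shifts of this sequence list the outdegrees of a plane forest with $p$ trees in depth-first order.

Removing the base layer of a stack with base $i$ leaves a stack with base $i+1$, which we call its \emph{upper stack}. If the base layer has $m$ pieces, $p$ of which are roots, then the upper stack has $m-p$ empty sockets.

\begin{proposition}\label{prop:layer}
Let $m\ge p\ge1$. Let $\cR$ be a set of rows for layer $i$ with $m$ pieces, $q$ down sockets and $p'$ up sockets. Let $\cS'$ be a set of stacks with base $i+1$ and type $(p',m-p)$. Assume that $\cR$ is stable under reordering the pieces, and $\cS'$ under reordering the trees.

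Let $\cS$ be the set of stacks of type $(p,q)$ with base layer in $\cR$ and upper stack in $\cS'$. Then
\[
|\cS|=\frac pm\,|\cR|\,|\cS'|.
\]
Moreover, independent uniform elements of $\cR$ and $\cS'$ can be turned into a uniform element of $\cS$, in time linear in their total number of nodes.
\end{proposition}

\begin{proof}
Given a row and an upper stack, plug the $j$th tree of the stack into the $j$th up socket of the row, for each $j$. This gives a list of $m$ \emph{blocks}, each made of one piece of layer $i$ and the trees that it holds. The permutations are carried along with the vertices. Let $\cL$ be the set of lists obtained, so that $|\cL|=|\cR||\cS'|$. By the stability assumptions, $\cL$ is invariant under cyclic shifts.

Call \emph{holes} of a block its empty sockets in layer $i+1$, ordered from left to right. A list in $\cL$ has $m-p$ holes in total. A stack in $\cS$ is the same as a plane forest of $p$ trees whose nodes are blocks, the children of a block filling its holes. Listing the blocks in depth-first order identifies $\cS$ with the \emph{valid} lists in $\cL$, namely those whose numbers of holes are the outdegrees of such a forest.

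Count the pairs made of a list and a shift that makes it valid. Each list belongs to $p$ pairs by the cycle lemma, and each valid list results from $m$ pairs. Hence $p|\cL|=m|\cS|$. Applying a uniform valid shift to a uniform list therefore gives a uniform element of $\cS$. The valid shifts are found in linear time from the partial sums.
\end{proof}

\subsection{Counting rows}
Put $\gamma_M(y)=\sum_v\gamma(M,v)y^v$. In an odd-cycled permutation, either the last element is fixed, or it can be deleted from its cycle together with its image. Hence $\gamma_0=1$, $\gamma_1=y$ and
\begin{equation}\label{eq:gamma}
\gamma_M=y\,\gamma_{M-1}+(M-1)(M-2)\,\gamma_{M-2}.
\end{equation}

\begin{lemma}\label{lem:rows}
Consider rows with $m\ge1$ pieces, $q$ down sockets and $p'$ up sockets.
\begin{enumerate}
\item The number of white rows with $M=m+f$ white vertices and $v$ cycles is
\[
\frac{m\,(M+f+q+p'-1)!}{M!\,f!\,q!\,p'!}\,\gamma(M,v).
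\]
\item The number of black rows with $k$ internal nodes and $h$ cycles, where $k+m=q+p'+3h$, is
\[
\frac{m\,(2k+m-1)!}{k!\,q!\,p'!\,3^h\,h!}.
\]
\end{enumerate}
Given the numbers $\gamma(\cdot,\cdot)$, a uniform row with given parameters can be drawn in a number of operations linear in its number of nodes.
\end{lemma}

\begin{proof}
(1) Describe the children of each white vertex by a word in three letters: vertex, down and up. The number of lists of $M$ words using these letters $f$, $q$ and $p'$ times is
\[
\frac{(M-1+f+q+p')!}{(M-1)!\,f!\,q!\,p'!}.
\]
By the cycle lemma, a proportion $m/M$ of them code a list of $m$ pieces. The permutation is chosen independently.

(2) By the cycle lemma, there are $\frac m{2k+m}\binom{2k+m}{k}$ lists of $m$ binary trees with $k$ internal nodes. Their $k+m$ leaves can be marked in $(k+m)!/(q!\,p'!\,(3h)!)$ ways. There are then $(3h)!/(3^hh!)$ permutations of the black leaves.

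To sample, shuffle the letters and separators, and apply a uniform valid shift. Black leaves are grouped by one more shuffle. Odd-cycled permutations are drawn by following the two cases of \eqref{eq:gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
By Theorem~\ref{thm:MS}, Proposition~\ref{prop:glue} and Lemma~\ref{lem:stacks}, the required number is $4^{-g}$ times the number of stacks of model Q, with type $(1,0)$ and size $n+1$, having $v_i$ cycles in layer $i$.

Let $M_i$ be the number of white vertices in layer $i$. Let $p_i$ and $q_i$ be the numbers of pieces of this layer held by layers $i-1$ and $i+1$ respectively, with $p_1=1$. Then layer $i$ has $p_i+q_i$ pieces, $q_{i-1}$ down sockets and $p_{i+1}$ up sockets. Put $f_i=M_i-p_i-q_i$.

Applying Proposition~\ref{prop:layer} and Lemma~\ref{lem:rows} to each layer, we find
\[
\prod_{i=1}^H\frac{p_i\,(M_i+f_i+q_{i-1}+p_{i+1}-1)!}{M_i!\,f_i!\,q_{i-1}!\,p_{i+1}!}\,\gamma(M_i,v_i)
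\]
stacks with these parameters. The boundary values give $\prod_i q_{i-1}!=\prod_i q_i!$ and $\prod_i p_{i+1}!=\prod_i p_i!$, and the formula follows.
\end{proof}

\subsection{The recurrences}
We count stacks of type $(p,q)$ and size $s$ with a weight $y$ per white cycle. Let $Q_s(p,q)$ be the resulting polynomial in model Q. In model T, we write $W_s(p,q)$ if the base is white and $B_s(p,q)$ if it is black. These polynomials do not otherwise depend on the base.

For $p=0$, they equal $1$ if $s=q=0$, and $0$ otherwise. They vanish if $s$, $p$ or $q$ is negative. In the sums below, terms containing the factorial of a negative integer are omitted.

\begin{proposition}\label{prop:rec}
For $p\ge1$ we have
\begin{align*}
Q_s(p,q)&=\frac p{q!}\sum_{M\ge p}\frac{\gamma_M}{M!}\,Q''_{s-M}(M+q,M-p),\\
W_s(p,q)&=\frac p{q!}\sum_{m\ge p}\frac{\gamma_m}{m!}\,W'_{s-m-q}(m+q,m-p),\\
B_s(p,q)&=\frac p{q!}\sum_{k\ge0}\frac1{k!}\,B''_{s-k}(k+q,q-p-k),
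\end{align*}
where the auxiliary polynomials are
\begin{align*}
Q'_s(r,j)&=\sum_{p'}\frac{(r+p'-1)!}{p'!}\,Q_s(p',j),&
Q''_s(r,j)&=\sum_f\frac{Q'_s(r+f,j-f)}{f!},\\
B'_s(u,j)&=\sum_h\frac{W_{s-h}(u-3h,j)}{3^h\,h!\,(u-3h)!},&
B''_s(r,d)&=\sum_u(r+u-1)!\,B'_s(u,u+d),\\
W'_s(r,j)&=\sum_{p'}\frac{(r+p'-1)!}{p'!}\,B_{s-p'}(p',j).
\end{align*}
\end{proposition}

\begin{proof}
Sum Proposition~\ref{prop:layer} over the parameters of the base layer, using Lemma~\ref{lem:rows}. In model Q, where $m=M-f$, this gives
\[
Q_s(p,q)=\frac p{q!}\sum_{M,f,p'}\frac{(M+f+q+p'-1)!}{M!\,f!\,p'!}\,\gamma_M\,Q_{s-M}(p',M-f-p).
\]
This is the first formula, with the sums nested.

A white row of model T has $f=0$ and size $m+q+p'$, which gives the second formula.

A black row has size $k+h$. Put $u=p'+3h$. Then $2k+m-1=k+q+u-1$ and $m-p=u+(q-p-k)$, which gives the third formula.
\end{proof}

As an illustration, $B_3(1,0)=4y^2+4$ and $B_5(1,0)=32y^3+112y$. After division by $4^g$, we recover the known values $|\cT_1^0|=4$, $|\cT_1^1|=1$, $|\cT_2^0|=32$ and $|\cT_2^1|=28$.

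\section{The generation algorithm}\label{sec:algo}

\subsection{Computing the table}
Put $S=2n+1$. The table contains the numbers $\gamma(M,v)$ for $M\le S$, the coefficients of $Q_s(p,q)$, $W_s(p,q)$ and $B_s(p,q)$ for $s,p,q\le S$, and those of the auxiliary polynomials that they call.

\begin{lemma}\label{lem:table}
The table can be computed in $O(n^5)$ operations.
\end{lemma}

\begin{proof}
We have $Q_s(p,q)=0$ if $p>s$, and $W_s(p,q)=0$ if $p+q>s$. It follows that the recurrences only require $Q$, $W$ and $B$ with indices at most $S$, and auxiliary polynomials with indices at most $3S$ in absolute value. There are thus $O(n^3)$ polynomials, each given by a sum of $O(n)$ terms.

We compute them by increasing $s$. For fixed $s$, we use the orders $Q,Q',Q''$ and $W,B',B'',B,W'$. Each formula then involves only entries that are already known.

For a numerical value of $y$, this takes $O(n^4)$ arithmetic operations. All polynomials have degree at most $S$. We evaluate them at $y=0,1,\dots,S$, and interpolate each one in $O(n^2)$ operations. The total is $O(n^5)$.

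It remains to bound the numbers involved. A stack counted in the table has $O(n)$ nodes, so there are $e^{O(n\log n)}$ of them. The evaluations and auxiliary sums only bring further factors $e^{O(n\log n)}$. All denominators divide a fixed power of $(3S)!$. We can therefore work with integers of $O(n\log n)$ bits.
\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first draw a uniform stack with given type $(p,q)$, size $s$ and number $v$ of white cycles. If $p=0$, the stack is empty. Otherwise we proceed as follows.
\begin{enumerate}
\item Choose the parameters of the base layer, with probability proportional to the number of stacks having these parameters.
\item Recursively draw a uniform upper stack. Its type, size and number of white cycles are determined by these parameters.
\item Draw a uniform row by Lemma~\ref{lem:rows}, and combine it with the upper stack by Proposition~\ref{prop:layer}.
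\end{enumerate}
The size decreases at each white layer, so the recursion stops after $O(n)$ layers. By induction, the output is uniform. Step (3) costs $O(n)$ operations per layer.

For step (1), we follow the nested sums of Proposition~\ref{prop:rec}. In model Q, we first choose $M$ and the number $w$ of cycles in the layer, with weight
\[
\frac{\gamma(M,w)}{M!}\,[y^{v-w}]\,Q''_{s-M}(M+q,M-p).
\]
The total weight is known from the table. We draw a uniform integer below this total, after clearing denominators, and scan the terms by increasing $M$. This costs $O(M^2)$ operations, where $M$ is the value selected. We then choose $f$ from the sum defining $Q''$, and $p'$ from the sum defining $Q'$, in $O(n)$ operations each.

White layers of model T are handled in the same way. For a black layer, we choose $k$, then $u$, then $h$, in $O(n)$ operations each. The numbers of white vertices of the layers add up to at most $S$, so the whole stack costs $O(n^2)$ operations.

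By Lemma~\ref{lem:stacks}, this gives a uniform decorated tree, which has $O(n)$ edges. Proposition~\ref{prop:glue} turns it into a uniform code in $O(n^2)$ operations. Theorem~\ref{thm:MS} and Lemma~\ref{lem:planted} then give a uniform element of $\cQ_n^g$ or $\cT_n^g$. Tutte's bijection covers $\cM_n^g$.

Finally, the faces of a map correspond to the cycles in odd layers, and its non-root vertices to the cycles in even layers. To prescribe both numbers, we give these cycles different weights $y_1$ and $y_0$, and keep one table for each parity of the base. Evaluation and interpolation on a grid of $(S+1)^2$ points take $O(n^6)$ operations. The sampling is unchanged.
\end{proof}

\section{Bipartite maps with prescribed face degrees}\label{sec:degrees}

\subsection{Configurations}
We use the bipartite form of the bijection of \cite{BDG04,Cha09}. Unrooted bipartite maps of genus $g$ with a marked vertex are in bijection with the following unrooted unicellular maps of genus $g$. Every edge joins a black vertex to a white one, and there is one black vertex of degree $k$ for each face of degree $2k$. White vertices carry integer labels, up to a global shift. Clockwise around a black vertex, the label decreases by at most $1$ at each step. The bijection preserves automorphism groups.

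Fix a permutation $\beta$ of $X=\{1,\dots,n\}$ with $n_k$ cycles of length $k$, and put $v=n+1-2g-\sum_kn_k$. A \emph{configuration} is a pair $(\ell,\sigma)$ such that:
\begin{itemize}
\item $\ell:X\to\{1,\dots,2n\}$ satisfies $\ell(1)=n$ and $\ell(\beta x)\ge\ell(x)-1$ for all $x$;
\item $\sigma$ is a permutation of $X$ that preserves $\ell$ and has $v$ cycles;
\item $\sigma\beta$ has a single cycle.
\end{itemize}
Here $X$ is the set of edges, and $\beta$ and $\sigma$ are the rotations at black and white vertices. The labels on a cycle of length $k$ of $\beta$ lie among $k$ consecutive integers. By connectivity, any two labels differ by less than $n$, so the range of $\ell$ is no restriction.

The centralizer of $\beta$ acts on configurations, up to a shift of $\ell$. Its orbits are the labelled unicellular maps above, and its stabilizers are their automorphism groups. A uniform configuration therefore gives a marked map with probability inversely proportional to its number of automorphisms. The number of vertices is fixed. So choosing a uniform root corner and forgetting the marked vertex gives a uniform rooted map.

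\subsection{A determinantal formula}
For any nonempty finite set $X$, permutation $\beta$ and integer function $\ell$, define
\[
Z(\beta,\ell)=\sum_\sigma y^{\#\text{cycles of }\sigma},
\]
where $\sigma$ runs over the permutations that preserve $\ell$ and for which $\sigma\beta$ has a single cycle. Put $X_i=\ell^{-1}(i)$, $d_i=|X_i|$ and $I=\ell(X)$. Fix $x_0\in X$.

We call $R\subseteq X$ \emph{admissible} if it contains $x_0$, meets $X_i$ for all $i\in I$, and $R^*=R\setminus\{x_0\}$ contains no cycle of $\beta$. For $x\in R^*$, let $e(x)$ be the first of $\beta x,\beta^2x,\dots$ outside $R^*$. Put
\[
r_i=|R\cap X_i|,\qquad
a_{ij}=\#\{x\in R^*\cap X_i:\ e(x)\in X_j\setminus\{x_0\}\}.
\]

\begin{lemma}\label{lem:det}
We have
\[
Z(\beta,\ell)=\sum_{R\text{ admissible}}\det\big(r_i\delta_{ij}-a_{ij}\big)_{i,j\in I}\ \prod_{i\in I}\binom y{r_i}(d_i-1)!\,.
\]
\end{lemma}

\begin{proof}
We may assume that $y$ is a positive integer. Then $Z$ counts the colourings of $X$ with $y$ colours, together with a permutation $\sigma$ that preserves labels and colours and for which $\sigma\beta$ has a single cycle.

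Fix a colouring, and partition $X$ into classes of equal label and colour. For each $x$, draw an arc from the class of $x$ to that of $\beta x$. The permutations $\sigma$ to be counted are the Eulerian circuits of this balanced digraph. By the BEST theorem \cite[Section 5.6]{Sta99}, their number is $\prod_K(|K|-1)!$, over all classes $K$, times the number of spanning trees directed towards the class of $x_0$.

Such a tree is a choice of one representative in each class, with $x_0$ representing its own. Let $R$ be the set of representatives, and let $\rho(z)$ be the representative of $z$. The condition is that iterating $x\mapsto\rho(\beta x)$ leads every $x\in R^*$ to $x_0$. It forces $R$ to be admissible.

Now fix an admissible $R$ and sum over the colourings. The representatives can be coloured in $\prod_i r_i!\binom y{r_i}$ ways. It remains to choose $\rho(z)\in R\cap X_{\ell(z)}$ for each $z\notin R$. For each $i$, independently, let $(w_x)_{x\in R\cap X_i}$ be a uniform random point of the simplex. The Dirichlet integral gives
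\[
\prod_K(|K|-1)!=\prod_{i\in I}\frac{(d_i-1)!}{(r_i-1)!}\ \mathbb E\Big[\prod_{z\notin R}w_{\rho(z)}\Big].
\]
We must therefore compute the probability of the tree condition when, given $w$, the $\rho(z)$ are chosen independently with laws $w$.

Given $w$, the successors $\rho(\beta x)$ of the elements $x\in R^*$ are independent. By the matrix-tree theorem \cite[Section 5.6]{Sta99}, the probability is $\det(1-P)$, where $P$ is their transition matrix restricted to $R^*$. Write $P=P_0+AC$, with
\[
(P_0)_{xz}=\mathbf 1_{\beta x=z},\qquad
A_{xj}=\mathbf 1_{\beta x\in X_j\setminus R},\qquad
C_{iz}=w_z\mathbf 1_{z\in X_i}.
\]
Since $R$ is admissible, $P_0$ is nilpotent. Hence
\[
\det(1-P)=\det\big(1-C(1-P_0)^{-1}A\big).
\]
The $(i,j)$ entry of $C(1-P_0)^{-1}A$ is the sum of $w_x$ over the elements $x$ counted by $a_{ij}$. The rows of this matrix are independent, and $\mathbb E[w_x]=1/r_i$. The expected determinant is thus $\det(\delta_{ij}-a_{ij}/r_i)$. Multiplying the three factors gives the formula.
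\end{proof}

\begin{lemma}\label{lem:oracle}
Let $|X|\le n$. Suppose that $\ell$ is prescribed on some cycles of $\beta$, including that of $x_0$, and that on each of them it takes values among $D$ consecutive integers in $\{1,\dots,2n\}$. Suppose that the other cycles, called free, have length at most $D$.

Consider the extensions of $\ell$ with values in $\{1,\dots,2n\}$ that satisfy $\ell(\beta x)\ge\ell(x)-1$ on the free cycles. The sum of $Z(\beta,\ell)$ over these extensions can be computed in $n^{O(D^2)}$ operations.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:det}, we have $a_{ij}=0$ for $|i-j|\ge D$. Extend the matrix to $\{1,\dots,2n\}$ by the identity outside $I$. Expand its determinant over the permutations $\varphi$ with $|\varphi(i)-i|<D$ for all $i$. We sum over $\ell$, $R$ and $\varphi$ by dynamic programming, in steps $i=1,\dots,2n$.

At the start of step $i$, the labels and the trace of $R$ have been chosen on all cycles with minimal label less than $i$, and $\varphi(1),\dots,\varphi(i-1)$ have been chosen. The state records:
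\begin{itemize}
\item the number of unused free cycles of each length;
\item the current values of $d_j$, $r_j$ and $a_{jk}$, for $i\le j<i+D$ and $|k-j|<D$;
\item the set $\{\varphi(1),\dots,\varphi(i-1)\}$, which is determined by its elements within distance $D$ of $i$.
\end{itemize}
There are $n^{O(D^2)}$ states.

During step $i$, we add the cycles with minimal label $i$, one at a time. Selecting the free cycles among the unused ones gives binomial factors. Each of them has a bounded number of labellings and of traces of $R$.

For a prescribed cycle, which may be long, we sum over the choice of its smallest element outside $R^*$, for a fixed order on $X$. From there we go backwards around the cycle and decide which elements lie in $R$. To update the counters, it is enough to remember the label of the last element seen outside $R^*$, and whether it was $x_0$.

No later cycle contains the label $i$, so $d_i$, $r_i$ and row $i$ of the matrix are now final. We discard the state if $r_i=0<d_i$. Otherwise we choose $\varphi(i)$, and multiply by the corresponding matrix entry, by the sign $(-1)^{\#\{j<i:\,\varphi(j)>\varphi(i)\}}$ and, if $d_i>0$, by $\binom y{r_i}(d_i-1)!$.

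After the last step, we keep the states with no unused free cycle. All coefficients have $O(n\log n)$ bits and denominators dividing $n!$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
We draw a uniform configuration. First we choose $\ell$ on the cycles of $\beta$, one after the other, starting with the cycle of $1$. Each cycle has $O_D(n)$ possible labellings. We select one with probability proportional to the number of configurations extending it, which is the coefficient of $y^v$ in Lemma~\ref{lem:oracle}.

It remains to draw $\sigma$. If $|X|=1$, there is nothing to do. Otherwise, take $x\in X$ with minimal label $i$. We can write $\sigma=\sigma'\circ(x\,x')$ in a unique way, with $x'\in X_i$ and $\sigma'$ fixing $x$. The case $x'=x$ is allowed. Viewed on $X\setminus\{x\}$, the permutation $\sigma'$ has $v-\mathbf 1_{x'=x}$ cycles.

Put $\alpha=(x\,x')\circ\beta$, and let $\beta'$ be obtained by deleting $x$ from its cycle in $\alpha$. Since $\sigma\beta=\sigma'\alpha$, this product has a single cycle if and only if $\alpha x\ne x$ and $\sigma'\beta'$ has a single cycle on $X\setminus\{x\}$. The number of completions of a choice $x'$ is therefore either $0$ or a coefficient of $Z(\beta',\ell)$.

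The cycles of $\beta$ through $x$ and $x'$ have their labels in $\{i,\dots,i+D-1\}$, because $i$ is minimal. So every cycle of $\beta'$ still uses labels among $D$ consecutive integers, and Lemma~\ref{lem:oracle} applies. We choose $x'$ with probability proportional to its number of completions, and continue with $\beta'$.

Every choice has the correct conditional law, so the configuration is uniform. The procedure makes $O_D(n^2)$ calls to Lemma~\ref{lem:oracle}, which concludes the proof.
\end{proof}

\end{document}
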